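# Pointwise M-stationarity for the optimal control of a nonlocal phase field system with double obstacle potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colli, Gilardi and Sprekels derived an optimality system for a control-constrained nonlocal phase field system with double obstacle potential. They left open whether their multiplier is concentrated on the contact set and whether the adjoint state is unique. Under the same hypotheses, we prove that every local minimizer is M-stationary at every time, for almost every point in space. No regularity of the contact set and no condition on the active control constraints is needed. Taken together, the M-multipliers characterize Bouligand stationarity. We also prove the conjectured concentration property, give criteria for uniqueness and strong stationarity, and show that both can fail in general.

## 1. The problem and known results

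Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain, $Q_t=\Omega\times(0,t)$ and $Q=Q_T$. Put
$$H=L^2(\Omega),\qquad V=H^1(\Omega),\qquad W=\{w\in H^2(\Omega):\partial_{\bf n}w=0\},$$
$$\mathcal W=H^1(0,T;H)\cap L^2(0,T;W),\qquad X=L^\infty(0,T;H).$$
We write $\|\cdot\|$ for the norm of $L^2(Q)$, $(v,w)=\int_Qvw$, and $a^\pm=\max(\pm a,0)$.

The problem of [1] is to minimize
$$j(u)=\tfrac{\beta_1}2\|\rho-\rho_Q\|^2+\tfrac{\beta_2}2\|\mu-\mu_Q\|^2+\tfrac{\beta_3}2\|u\|^2$$
over $\mathcal U_{\rm ad}=\{u:0\le u\le u_{\max},\ \|u\|_{H^1(0,T;H)}\le R\}$, where
$$
\begin{aligned}
&(1+2g(\rho))\mu_t+\mu g'(\rho)\rho_t-\Delta\mu=u,\\
&\rho_t+\xi=f:=\mu g'(\rho)-F'(\rho)-\mathcal B[\rho],\qquad \xi\in\partial I_{[0,1]}(\rho),\\
&\partial_{\bf n}\mu=0,\qquad \mu(0)=\mu_0,\qquad\rho(0)=\rho_0 .
\end{aligned}\tag{1}
$$
We assume the hypotheses of [1] throughout.

* **(A1)** $F,g\in C^3[0,1]$, $g\ge0$ and $g''\le0$.
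* **(A2)** $\rho_0\in V$, $0<\inf\rho_0\le\sup\rho_0<1$, and $0\le\mu_0\in W$.
* **(A3)** $\mathcal B:L^1(Q)\to L^1(Q)$ is causal, and it is continuously Fréchet differentiable on $L^2(Q)$. For all $t\in(0,T]$,
$$
\begin{aligned}
&\|\mathcal B[v]\|_{L^s(Q_t)}\le C_s(1+\|v\|_{L^s(Q_t)})\quad(2\le s\le\infty),\\
&\|\mathcal B[v]-\mathcal B[w]\|_{L^1(0,t;L^6(\Omega))}\le C\|v-w\|_{L^1(0,t;H)},\\
&\|\nabla\mathcal B[v]\|_{L^2(Q_t)}\le C(1+\|v\|_{L^2(0,t;V)}),\qquad\|\partial_t\mathcal B[v]\|\le C(1+\|v_t\|),\\
&\|\mathcal B'[v]w\|_{L^s(Q_t)}\le C\|w\|_{L^s(Q_t)}\quad(2\le s\le6),\\
&\|\nabla\mathcal B'[v]w\|_{L^2(Q_t)}\le C\|w\|_{L^2(0,t;V)}.
\end{aligned}
$$
* **(A4)** The $\beta_i\ge0$ are not all zero, $R>0$, $\rho_Q,\mu_Q\in L^2(Q)$, and $0\le u_{\max}\in L^\infty(Q)$.

Hypothesis (A5) of [1] is the continuity of $\mathcal B'$, which is included in (A3).

**The state.** By [1, Theorems 2.1 and 2.3, Corollary 3.2], system (1) has a unique solution for each $u\in\mathcal U_{\rm ad}$. Uniformly in $u$, $\mu$ is bounded in $\mathcal W\cap L^\infty(Q)$ and $\rho$ is bounded in $H^1(0,T;H)$. Almost everywhere, $(\rho_t,\xi)$ equals $(f,0)$ or $(0,f)$. Hence $f,\rho_t,\xi$ are uniformly bounded in $L^\infty(Q)$.

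**A linear estimate.** Let $a,b\in L^\infty(Q)$ with $a\ge1$, and let $z\in L^2(Q)$. The problem $am_t+bm-\Delta m=z$, $m(0)=0$, has a unique solution in $\mathcal W$, and
$$\|m\|_{H^1(0,t;H)\cap L^2(0,t;W)}\le C\|z\|_{L^2(Q_t)}.\tag{2}$$
Here $C$ depends on $a,b$ only through their bounds. The estimate follows by testing with $m_t$, Gronwall's lemma and elliptic regularity. Existence follows by the method of continuity. The same holds backward in time.

**The adjoint system.** Fix $\bar u\in\mathcal U_{\rm ad}$, with associated $\bar\mu,\bar\rho,\bar\xi,\bar f$. Let $Pz\in\mathcal W$ be the solution of
$$-(1+2g(\bar\rho))p_t-g'(\bar\rho)\bar\rho_tp-\Delta p=z,\qquad p(T)=0 .$$
For $q\in L^2(Q)$ define
$$
\begin{aligned}
p=p[q]&=P\big(g'(\bar\rho)q+\beta_2(\bar\mu-\mu_Q)\big),\\
r[q]&=\beta_1(\bar\rho-\rho_Q)+g'(\bar\rho)(\bar\mu p_t-\bar\mu_tp)+\big(\bar\mu g''(\bar\rho)-F''(\bar\rho)\big)q-\mathcal B'[\bar\rho]^*q .
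\end{aligned}
$$
By (2), the embedding $W\subset L^\infty(\Omega)$ and causality, we have $r[q]\in L^1(0,T;H)\subset L^2(\Omega;L^1(0,T))$ and
$$\|r[q_1]-r[q_2]\|_{L^1(t,T;H)}\le C\|q_1-q_2\|_{L^2(t,T;H)}.\tag{3}$$

**The best known result for this problem** is, to my knowledge, [1, Theorem 4.2]. Let $Y=\{v\in H^1(0,T;H):v(0)=0\}$. If $\bar u$ is a global minimizer, the adjoint variables of a logarithmic ("deep quench") approximation have subsequential limits $q\in X$ and $\lambda\in Y'$ with
$$(p[q]+\beta_3\bar u,v-\bar u)\ge0\qquad\forall v\in\mathcal U_{\rm ad},\tag{4}$$
$$\langle\lambda,v\rangle=(r[q],v)-(q,v_t)\qquad\forall v\in Y.\tag{5}$$
The two slackness relations in that theorem concern only the approximating sequence. No further condition is proved for the limit $\lambda$, so (5) merely defines it. Later deep quench results, such as [2, 3], treat other systems. The difficulty with complementarity reappears in [3, Remark 5.6].

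**Sharper results for related problems.**

* Münch [4] obtains a BV adjoint and a measure multiplier for reaction-diffusion systems containing a single scalar stop operator. He proves uniqueness for unconstrained distributed controls.
* Brokate and Christof [5] prove strong stationarity for the scalar stop operator, without a PDE, when the feasible directions are dense in the control space.
* With control constraints, Wachsmuth [6] obtains M-stationarity for the elliptic obstacle problem under an additional convergence hypothesis on approximate multipliers.
* Harder and Wachsmuth [7] prove M-stationarity for a class of complementarity problems in Lebesgue spaces.

These results do not cover (1). Here there is an evolution inequality at every $x$, the multiplier is a measure in time, and the control constraints may be active. I know of no earlier pointwise M-stationarity theorem in such a setting.

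## 2. New results

For a.e. $x$, the function $\bar\rho(x,\cdot)$ is continuous. Define the contact set, the strongly active set and the biactive set, all subsets of $(0,T)$, by
$$A_x=\{t:\bar\rho(x,t)\in\{0,1\}\},\qquad S_x=\operatorname{supp}\big(\bar\xi(x,t)\,dt\big),\qquad N_x=A_x\setminus S_x .$$
Put $\sigma=1-2\bar\rho$. Thus $\sigma=1$ on the lower obstacle and $\sigma=-1$ on the upper one. Functions of bounded variation are always taken left-continuous on $(0,T]$.

**Definition.** A function $q\in L^2(Q)$ is a *weak multiplier* if (4) holds, $x\mapsto\operatorname{Var}q(x,\cdot)$ belongs to $L^2(\Omega)$, and for a.e. $x$:

* **(W1)** $q(x,T)=0$;
* **(W2)** the measure $\lambda_x:=d_tq(x,\cdot)+r[q](x,\cdot)\,dt$ on $(0,T)$ is concentrated on $A_x$;
* **(W3)** $q(x,t)=0$ for every $t\in S_x$.

It is an *M-multiplier* if in addition, for a.e. $x$:

* **(M)** $\sigma\lambda_x\ge0$ on $N_x\cap\{\sigma q>0\}$, and $\lambda_x=0$ on $N_x\cap\{\sigma q<0\}$.

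It is a *strong multiplier* if, for a.e. $x$, it satisfies the stronger condition:

* **(S)** $\sigma q\ge0$ everywhere on $N_x$, and $\sigma\lambda_x\ge0$ on $N_x$.

Every weak multiplier lies in $X$. By integration by parts, it satisfies (5) with $\langle\lambda,v\rangle=\int_\Omega\int v\,d\lambda_x\,dx$. So each of these notions contains the limit system of [1].

Let $\mathfrak M$ be the set of M-multipliers, and let $\mathcal C=\{\theta(v-\bar u):\theta\ge0,\ v\in\mathcal U_{\rm ad}\}$. Call $\bar u$ *B-stationary* if $j'(\bar u;h)\ge0$ for all $h\in\mathcal C$.

Let $\Gamma_xf$ be the solution of $y'+\partial I_{[0,1]}(y)\ni f$, $y(0)=\rho_0(x)$. For $\psi\in L^2(Q)$ set
$$(D_\tau\psi)(x,\cdot)=\frac{\Gamma_x\big(\bar f(x,\cdot)+\tau\psi(x,\cdot)\big)-\bar\rho(x,\cdot)}\tau,\qquad D\psi=\lim_{\tau\downarrow0}D_\tau\psi .$$
The limit exists pointwise by Lemma 4 below.

**Theorem 1.** *Let $\bar u\in\mathcal U_{\rm ad}$.*

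1. *The directional derivative $j'(\bar u;h)$ exists for every $h\in\mathcal C$.*
2. *The control $\bar u$ is B-stationary if and only if $\mathfrak M\neq\emptyset$ and*
$$\sup_{q\in\mathfrak M}\big\{(r[q],D\psi)-(q,\psi)\big\}\ge0\qquad\forall\psi\in L^2(Q).\tag{6}$$
*In particular, **every local minimizer has an M-multiplier**.*
3. *If $\bar u$ is B-stationary and $\mathfrak M$ has only one element, that element is a strong multiplier.*
4. *There is at most one weak multiplier in each of the following cases:*
   * *(a) $N_x=\emptyset$ for a.e. $x$;*
   * *(b) $\mathcal C$ is dense in $L^2(Q)$ and $g'(0)g'(1)\ne0$.*

The density in (b) holds, for example, if $\|\bar u\|_{H^1(0,T;H)}<R$ and $\delta\le\bar u\le u_{\max}-\delta$ for some $\delta>0$.

**Theorem 2.** *Every deep quench limit $q$ from [1, Theorem 4.2] is a weak multiplier. In particular, its $\lambda$ is a measure concentrated on $\{\bar\rho\in\{0,1\}\}$. In cases (a) and (b), the limit does not depend on the subsequence and is a strong multiplier.*

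**Theorem 3.** *There are data satisfying (A1)–(A4), with $g(\rho)=\rho$, $u_{\max}=1$ and $\beta_3=1$, for which the unique global minimizer has no strong multiplier and has more than one M-multiplier.*

I do not claim that deep quench limits satisfy (M) in general. Condition (M) is not convex, and approximate adjoints have no evident compactness in $x$.

The proof of Theorem 1 therefore takes no limits of multipliers. We obtain $q$ as a proximal subgradient of the value function of a perturbed linearized problem, and then analyze this fixed $q$ separately for each $x$. Working with the linearized problem follows the finite-dimensional theory, and part 2 is in the spirit of Gfrerer's extended M-stationarity [8].

## 3. The scalar inclusion

In this section $x$ is fixed and omitted. For $f\in L^2(0,T)$, the solution $y=\Gamma f\in H^1(0,T)$ exists and is unique [9]. We call $\xi=f-y'$ its reaction.

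Let $\tilde y=\Gamma\tilde f$ have reaction $\tilde\xi$. Where $\tilde y>y$, we have $\tilde y>0$ and $y<1$. Hence
$$(\tilde y-y)'=\tilde f-f-\tilde\xi^+-\xi^-\quad\text{a.e. on }\{\tilde y>y\}.\tag{7}$$
It follows that, for $s\le t$,
$$(\tilde y-y)^\pm(t)\le(\tilde y-y)^\pm(s)+\int_s^t(\tilde f-f)^\pm .\tag{8}$$
Integrating (7) from the last zero of $\tilde y-y$, and exchanging the roles of $y$ and $\tilde y$, also gives
$$\|\tilde y-y\|_\infty\le2\max_t\Big|\int_0^t(\tilde f-f)\Big|.\tag{9}$$

The next lemma is known from Brokate and Krejčí [10]. We include a short proof.

**Lemma 4.** *For $\bar f,\psi\in L^2(0,T)$ and every $t$, the map $\tau\mapsto\Gamma(\bar f+\tau\psi)(t)$ has a right derivative at $0$.*

*Proof.* Partition $[0,T]$ into finitely many intervals $[t_i,t_{i+1}]$, on each of which $\Gamma\bar f$ stays away from at least one obstacle. By (8), the same holds for $f$ near $\bar f$. If the upper obstacle is avoided, then
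$$y(t)=\max\Big\{y(t_i)+\int_{t_i}^tf,\ \max_{t_i\le s\le t}\int_s^tf\Big\}.$$
This expression is convex and Lipschitz in $(y(t_i),f)$, hence Hadamard directionally differentiable. The other case is symmetric. Induction on $i$ finishes the proof. ∎

The following lemma produces the sign conditions.

**Lemma 5.** *Let $q\in L^2(0,T)$, $r\in L^1(0,T)$, $f_k\to\bar f$ in $L^2(0,T)$ and $0<\tau_k\to0$. Put $\delta_k^\psi=(\Gamma(f_k+\tau_k\psi)-\Gamma f_k)/\tau_k$, and suppose that*
$$\int_0^Tq\psi\le\liminf_{k\to\infty}\int_0^Tr\,\delta_k^\psi\qquad\forall\psi\in L^2(0,T).\tag{10}$$
*Then $\operatorname{Var}q\le2\|r\|_{L^1}$. Moreover, $q$ and $\lambda=dq+r\,dt$ satisfy (W1)–(W3) and (M) relative to $\bar y=\Gamma\bar f$ and its reaction $\bar\xi$. If $f_k=\bar f$ for all $k$, they also satisfy (S).*

*Proof.* Let $y_k=\Gamma f_k$, with reaction $\xi_k$. Then $y_k\to\bar y$ uniformly and $\xi_k\to\bar\xi$ in distributions. The statement is invariant under the symmetry
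$$(y,f,\xi,q,r)\mapsto(1-y,-f,-\xi,-q,-r).$$

*Step 1: bounded variation.* For $\Psi\in C_c^1(0,T)$, (9) and (10) give $\int q\Psi'\le2\|r\|_{L^1}\|\Psi\|_\infty$. This proves the variation bound.

*Step 2: a test for the sign of $\lambda$.* Let $I=[s,t]\subset(0,T)$ and $\Psi\in C^1_c(s,t)$. Suppose that
$$\int_I|\xi_k|=o(\tau_k)\qquad\text{and}\qquad0\le y_k+\tau_k\Psi\le1\ \text{ for large }k.\tag{11}$$
Then $y_k+\tau_k\Psi=\Gamma(f_k+\tau_k\Psi'-1_I\xi_k)$, the reaction being $0$ on $I$ and $\xi_k$ elsewhere. By (8), $\delta_k^{\Psi'}\to\Psi$ uniformly. So (10) yields
$$\int\Psi\,d\lambda=\int(r\Psi-q\Psi')\ge0 .$$
If $0<\bar y<1$ on $I$, then (11) holds for every $\Psi$, and thus $\lambda=0$ on $(s,t)$. This proves (W2).

*Step 3: pulses.* Write $\mathcal R(s,t)=\int_s^t|r|$. Fix $0<s<t\le T$ and put
$$a_k=\frac1{\tau_k}\min_{[s,t]}(1-y_k),\qquad b_k=\frac1{\tau_k}\int_s^t\xi_k^- .$$
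For $c>0$ and $0<\varepsilon<s$, take $\psi=\frac c\varepsilon1_{(s-\varepsilon,s)}$. By (8), the function $\delta_k=\delta_k^\psi$ vanishes on $[0,s-\varepsilon]$, takes values in $[0,c]$, and is nonincreasing on $[s,T]$.

Since $y_k+\tau_k\delta_k\le1$, monotonicity gives $\delta_k(t)\le a_k$. If $\delta_k(t)>0$, then $\delta_k>0$ on $[s,t]$, and (7) gives $\delta_k(t)\le c-b_k$. Therefore
$$\int_0^Tr\delta_k\le c\,\mathcal R(s-\varepsilon,t)+\mathcal R(t,T)\min\{a_k,(c-b_k)^+\}.$$
Apply (10), and then let $\varepsilon\downarrow0$. We obtain
$$c\,\big(q(s)-\mathcal R(s,t)\big)\le\mathcal R(t,T)\liminf_{k\to\infty}\min\{a_k,(c-b_k)^+\}\qquad\forall c>0.\tag{12}$$
Taking $t=T$ and using the symmetry gives $|q(s)|\le\mathcal R(s,T)$. This proves (W1).

Taking $c$ arbitrarily large in (12), and then arbitrarily small, gives
$$q(s)>\mathcal R(s,t)\quad\Longrightarrow\quad a_k\to\infty\ \text{ and }\ b_k\to0.\tag{13}$$

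*Step 4: (W3) and (M).* Let $t_0\in(0,T)$ with $q(t_0)>0$. By left continuity, $q(s)>\mathcal R(s,t)$ whenever $s<t_0<t$ are close enough to $t_0$. By (13), $y_k<1$ on $I=[s,t]$ for large $k$, and so
$$\int_I|\xi_k|=\tau_kb_k=o(\tau_k).$$
Thus $\bar\xi=0$ on $(s,t)$, and $t_0\notin S$.

Since $a_k\to\infty$, condition (11) holds for every $\Psi\ge0$. Hence $\lambda\ge0$ near $t_0$.

If $\bar y(t_0)=1$, choose $I$ so small that $\bar y\ge\frac12$ on $I$. Then (11) holds for $\Psi$ of either sign, so $\lambda=0$ near $t_0$.

These statements and their symmetric counterparts for $q(t_0)<0$ prove (W3) and (M).

*Step 5: (S).* Let $f_k=\bar f$. If $q(t_0)>0$, then $a_k\to\infty$ forces $\bar y(t_0)<1$. With the symmetry, this gives $\sigma q\ge0$ on $A$.

If $t_0\in N$ and $\bar y(t_0)=0$, choose $I$ around $t_0$ on which $\bar\xi=0$ and $\bar y\le\frac12$. Then (11) holds for all $\Psi\ge0$, so $\lambda\ge0$ near $t_0$. The upper obstacle is symmetric. ∎

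## 4. Linearization of the state system

By (8), for all $\tau>0$,
$$\|(D_\tau\phi-D_\tau\tilde\phi)(t)\|_H^2\le T\|\phi-\tilde\phi\|^2_{L^2(Q_t)},\tag{14}$$
and the same holds for $D$. Also $D_\tau0=0$. By dominated convergence, $D_\tau\phi\to D\phi$ in $L^2(Q)$.

### An exact formula for differences

Let $u\in\mathcal U_{\rm ad}$ have state $(\mu,\rho)$. Put $m=\mu-\bar\mu$ and $\gamma=g(\rho)-g(\bar\rho)$. Subtracting the equations in two ways gives
$$(1+2g(\bar\rho))m_t+g'(\bar\rho)\bar\rho_tm-\Delta m=u-\bar u-2\gamma\mu_t-\gamma_t\mu,\tag{15}$$
$$(1+2g(\rho))m_t+g'(\rho)\rho_tm-\Delta m=u-\bar u-2\gamma\bar\mu_t-\gamma_t\bar\mu.\tag{16}$$
Test (15) with $p=Pz$ and integrate by parts. Since $m(0)=\gamma(0)=p(T)=0$, we get
$$(m,z)=(u-\bar u,p)+(\gamma,\mu p_t-\mu_tp).\tag{17}$$

For $\nu\in L^\infty(Q)\cap H^1(0,T;H)$ and $\eta\in X$, define $M_\nu\eta\in L^2(Q)$ by
$$(M_\nu\eta,z)=(\eta,\nu(Pz)_t-\nu_tPz)\qquad\forall z\in L^2(Q).$$
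If $z$ vanishes after time $t$, so does $Pz$. Hence (2) and $W\subset L^\infty(\Omega)$ imply
$$\|M_\nu\eta\|^2_{L^2(Q_t)}\le C\int_0^t\big(\|\nu\eta\|_H^2+\|\nu_t\|_H^2\|\eta\|_H^2\big)\,ds.\tag{18}$$

With $\rho^\theta=\bar\rho+\theta(\rho-\bar\rho)$, and with $P^*$ the adjoint of $P$ in $L^2(Q)$, set
$$G_u=\int_0^1g'(\rho^\theta)\,d\theta,\qquad K_uh=g'(\rho)P^*h,$$
$$L_u\eta=g'(\rho)M_\mu(G_u\eta)+\int_0^1\big(\bar\mu g''(\rho^\theta)-F''(\rho^\theta)-\mathcal B'[\rho^\theta]\big)\eta\,d\theta .$$
Then (17) and the definition of $f$ give
$$
\begin{aligned}
\mu-\bar\mu&=P^*(u-\bar u)+M_\mu\big(G_u(\rho-\bar\rho)\big),\\
f-\bar f&=K_u(u-\bar u)+L_u(\rho-\bar\rho).
\end{aligned}\tag{19}
$$
The operators $K_u$ are uniformly bounded on $L^2(Q)$. The weights $w_u(t)=1+\|\mu_t(t)\|_H^2$ are uniformly bounded in $L^1(0,T)$, and
$$\|L_u\eta\|^2_{L^2(Q_t)}\le C\int_0^tw_u\|\eta\|_H^2\,ds.\tag{20}$$

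### The linearized problem

Write $K=K_{\bar u}$ and $L=L_{\bar u}$. By (14) and (20),
$$\|LD\phi-LD\tilde\phi\|^2_{L^2(Q_t)}\le C\int_0^tw_{\bar u}(s)\|\phi-\tilde\phi\|^2_{L^2(Q_s)}\,ds .$$
So a sufficiently high iterate of $\phi\mapsto LD\phi+e$ is a contraction. For each $e\in L^2(Q)$, the equation
$$\phi=LD\phi+e$$
therefore has a unique solution $\phi=\Phi(e)\in L^2(Q)$. By Gronwall's lemma, $\Phi$ is globally Lipschitz. Also $\Phi(0)=0$.

Define a bounded linear functional on $X\times L^2(Q)$ by
$$\ell(\eta,h)=\beta_1(\bar\rho-\rho_Q,\eta)+\beta_2\big(\bar\mu-\mu_Q,P^*h+M_{\bar\mu}(g'(\bar\rho)\eta)\big)+\beta_3(\bar u,h).$$
The definitions of $p[q]$ and $r[q]$ give, for every $q\in L^2(Q)$,
$$\ell(\eta,h)+(q,L\eta+Kh)=(r[q],\eta)+(p[q]+\beta_3\bar u,h).\tag{21}$$

**Proposition 6.** *For every $h\in\mathcal C$, we have $j'(\bar u;h)=\ell(D\Phi(Kh),h)$.*

*Proof.* Let $u=\bar u+\tau h$ with $\tau\downarrow0$.

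*Step 1: convergence of the states.* From (8), (19), (20) and Gronwall's lemma,
$$\|\rho-\bar\rho\|_X+\|f-\bar f\|\le C\tau\|h\|.$$
Thus $\rho_t\rightharpoonup\bar\rho_t$ in $L^2(Q)$. The convergence is strong, because
$$\|\rho_t\|^2=(f,\rho_t)\to(\bar f,\bar\rho_t)=\|\bar\rho_t\|^2.$$
It follows that $\gamma_t\to0$ in $L^2(Q)$, while $\gamma\to0$ boundedly in measure. By (16) and (2), $\mu\to\bar\mu$ in $\mathcal W$. In particular, $w_u\to w_{\bar u}$ in $L^1(0,T)$.

*Step 2: convergence of the operators.* Suppose that $\eta_\tau$ is bounded in $X$ and $\eta_\tau\to\eta$ in $L^2(Q)$. We claim that
$$M_\mu(G_u\eta_\tau)\to M_{\bar\mu}(g'(\bar\rho)\eta)\quad\text{and}\quad L_u\eta_\tau\to L\eta\qquad\text{in }L^2(Q).\tag{22}$$
The functions $d_\tau=G_u\eta_\tau-g'(\bar\rho)\eta$ are bounded in $X$ and tend to $0$ in $L^2(Q)$. Since $w_u$ converges in $L^1$, we get $\int_0^Tw_u\|d_\tau\|_H^2\to0$. So $M_\mu d_\tau\to0$ by (18). Also $M_{\mu-\bar\mu}(g'(\bar\rho)\eta)\to0$, by (18), Step 1 and dominated convergence. This proves the first claim. The second follows from dominated convergence and the continuity of $\mathcal B'$. Likewise, $K_uh\to Kh$.

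*Step 3: difference quotients.* Put $\phi_\tau=(f-\bar f)/\tau$ and $\phi=\Phi(Kh)$. Then $(\rho-\bar\rho)/\tau=D_\tau\phi_\tau$, and (19) gives
$$\phi_\tau-\phi=L_u(D_\tau\phi_\tau-D_\tau\phi)+E_\tau,\qquad E_\tau=L_uD_\tau\phi-LD\phi+(K_u-K)h .$$
By Step 2, $\|E_\tau\|\to0$. By (14), (20) and Gronwall's lemma, $\|\phi_\tau-\phi\|\le C\|E_\tau\|$.

Hence $(\rho-\bar\rho)/\tau$ is bounded in $X$ and tends to $D\phi$ in $L^2(Q)$. By (19) and (22),
$$(\mu-\bar\mu)/\tau\to P^*h+M_{\bar\mu}(g'(\bar\rho)D\phi)\quad\text{in }L^2(Q).$$
Differentiating the quadratic cost completes the proof. ∎

## 5. Proof of Theorem 1

Part 1 is Proposition 6.

Let $\Theta$ be a globally Lipschitz function on a Hilbert space. A vector $q$ is a *proximal subgradient* of $\Theta$ at $e_0$ if, for some $\kappa_0$,
$$\Theta(e)\ge\Theta(e_0)+(q,e-e_0)-\kappa_0\|e-e_0\|^2\tag{23}$$
for all $e$ near $e_0$. Since $\Theta$ is Lipschitz, (23) then holds for all $e$ after enlarging $\kappa_0$.

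We use the following special case of the Clarke–Ledyaev mean value inequality ([11]; see also [12, Chapter 3, §2]).

**(MV)** *For every $e$ and every $\varepsilon>0$, there is a proximal subgradient $q$ of $\Theta$, at some point, with $(q,e)<\Theta(e)-\Theta(0)+\varepsilon$.*

Assume that $\bar u$ is B-stationary, and define
$$\Theta(e)=\inf_{h\in\mathcal C}\ell\big(D\Phi(Kh+e),h\big),\qquad e\in L^2(Q).$$
By Proposition 6, $\Theta(0)=0$. The functions under the infimum are Lipschitz in $e$ with a common constant. Hence $\Theta$ is finite and globally Lipschitz.

**Proposition 7.** *Every proximal subgradient $q$ of $\Theta$, at any point $e_0$, belongs to $\mathfrak M$.*

*Proof.* Write $p=p[q]$ and $r=r[q]$.

*Step 1: an integral inequality.* Choose $h_k\in\mathcal C$ such that $\phi_k=\Phi(Kh_k+e_0)$ satisfies
$$\ell(D\phi_k,h_k)\le\Theta(e_0)+2^{-k}.$$
Given $\psi\in L^2(Q)$ and $h\in\mathcal C$, put
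$$\delta=D(\phi_k+\psi)-D\phi_k,\qquad e=e_0+\psi-L\delta-Kh .$$
Then $\phi_k+\psi=\Phi(K(h_k+h)+e)$. Since $\mathcal C$ is a convex cone, $h_k+h\in\mathcal C$. Therefore
$$\Theta(e)\le\Theta(e_0)+2^{-k}+\ell(\delta,h).$$
Moreover, $\|e-e_0\|\le C(\|\psi\|+\|h\|)$. Combining these facts with (23) and (21), we find a constant $\kappa$, independent of $k,\psi,h$, such that
$$\big(r,D(\phi_k+\psi)-D\phi_k\big)-(q,\psi)+(p+\beta_3\bar u,h)+\kappa\big(\|\psi\|^2+\|h\|^2\big)\ge-2^{-k}.\tag{24}$$
Take $\psi=0$ and let $k\to\infty$. Then replace $h$ by $\theta h$, divide by $\theta$, and let $\theta\downarrow0$. This proves (4).

*Step 2: localization in $x$.* The operator $D$ acts separately at each $x$. For $\psi\in L^2(0,T)$, put
$$H_k(x,\psi)=\int_0^T\Big(r\,\big[D(\phi_k+\psi)-D\phi_k\big]-q\psi+\kappa\psi^2\Big)(x,t)\,dt .$$
This is integrable in $x$ and continuous in $\psi$. Let $(\psi_i)$ be dense in $L^2(0,T)$, with $\psi_1=0$.

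For fixed $k$ and $n$, let $i(x)$ be the least index minimizing $H_k(x,\psi_i)$ over $i\le n$. Apply (24) with $h=0$ and $\psi(x,t)=\psi_{i(x)}(t)$. This gives
$$\int_\Omega\min_{i\le n}H_k(x,\psi_i)\,dx\ge-2^{-k}.$$
By monotone convergence, the function $\varepsilon_k(x):=-\inf_iH_k(x,\psi_i)\ge0$ has integral at most $2^{-k}$. Consequently, for a.e. $x$,
$$\varepsilon_k(x)\to0\qquad\text{and}\qquad H_k(x,\psi)\ge-\varepsilon_k(x)\quad\forall k,\ \forall\psi\in L^2(0,T).\tag{25}$$

*Step 3: reduction to Lemma 5.* Fix such an $x$ and omit it. Put $s_k=\sqrt{\varepsilon_k}+1/k$. By Lemma 4 and dominated convergence, we can choose $\theta_k\in(0,1/k)$ such that $\theta_k\|\phi_k\|_{L^2(0,T)}\le1/k$ and
$$\int_0^T|r|\,\big|D_{\theta_k}(\phi_k+s_k\psi_i)-D(\phi_k+s_k\psi_i)\big|\le\frac{s_k}k\qquad(i\le k).$$
Set $f_k=\bar f+\theta_k\phi_k$ and $\tau_k=\theta_ks_k$. Then $f_k\to\bar f$, $\tau_k\to0$, and
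$$\delta_k^\psi=\frac{D_{\theta_k}(\phi_k+s_k\psi)-D_{\theta_k}\phi_k}{s_k}.$$
Apply (25) to $s_k\psi_i$ and divide by $s_k$. For $k\ge i$, this gives
$$\int_0^Tr\,\delta_k^{\psi_i}\ge\int_0^Tq\psi_i-\kappa s_k\|\psi_i\|_{L^2(0,T)}^2-\frac{\varepsilon_k}{s_k}-\frac2k .$$
So (10) holds for each $\psi_i$. By (8), the maps $\psi\mapsto\delta_k^\psi$ are uniformly Lipschitz from $L^2(0,T)$ to $C[0,T]$. Hence (10) holds for all $\psi$.

Lemma 5 now gives (W1)–(W3) and (M). It also gives $\operatorname{Var}q(x,\cdot)\le2\|r(x,\cdot)\|_{L^1}$, and the right side belongs to $L^2(\Omega)$. ∎

**Proof of part 2.** Let $\bar u$ be B-stationary, $\psi\in L^2(Q)$ and $\varepsilon>0$. Put $e=\psi-LD\psi$. Then $\Phi(e)=\psi$, so $\Theta(e)\le\ell(D\psi,0)$.

By (MV) and Proposition 7, there is $q\in\mathfrak M$ with $(q,e)<\ell(D\psi,0)+\varepsilon$. By (21),
$$(r[q],D\psi)-(q,\psi)=\ell(D\psi,0)-(q,e)>-\varepsilon .$$
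Thus $\mathfrak M\ne\emptyset$ and (6) holds.

Conversely, assume (6). Let $h\in\mathcal C$ and $\phi=\Phi(Kh)$. For every $q\in\mathfrak M$, Proposition 6, (21) and (4) give
$$j'(\bar u;h)=(r[q],D\phi)-(q,\phi)+(p[q]+\beta_3\bar u,h)\ge(r[q],D\phi)-(q,\phi).$$
Taking the supremum over $q$ yields $j'(\bar u;h)\ge0$.

**Proof of part 3.** If $\mathfrak M=\{q\}$, then (6) says that $(r[q],D\psi)\ge(q,\psi)$ for all $\psi$. Take $\psi(x,t)=1_E(x)\psi_i(t)$, with $E\subset\Omega$ an arbitrary measurable set. By density of $(\psi_i)$, for a.e. $x$ inequality (10) holds with $f_k=\bar f$ and $\tau_k=1/k$. Lemma 5 gives (S).

**Proof of part 4.** Let $q_1,q_2$ be weak multipliers, and put $q=q_1-q_2$. We first show that $q(x,\cdot)=0$ on $A_x$ for a.e. $x$.

In case (a), this is (W3). In case (b), inequality (4) forces $p[q_1]=p[q_2]=-\beta_3\bar u$, so $g'(\bar\rho)q=0$ a.e. Near any $t\in A_x$, we have $g'(\bar\rho(x,\cdot))\ne0$. Left continuity then gives $q(x,t)=0$.

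Now let $t\notin A_x$, and let $t'$ be the first point of $A_x\cup\{T\}$ after $t$. Then $q(x,t')=0$, and both measures $\lambda_x$ vanish on $[t,t')$. Hence
$$q(x,t)=\int_t^{t'}\big(r[q_1]-r[q_2]\big)(x,s)\,ds.$$
By (3), $\|q(t)\|_H\le C\|q\|_{L^2(t,T;H)}$. Gronwall's lemma gives $q=0$. ∎

## 6. Proof of Theorem 2

We use the following facts about the deep quench sequence, from [1, Theorems 2.3, 3.4 and 4.2, Lemma 4.1]. There are positive numbers $\epsilon_n\to0$ such that the approximate states $0<\rho_n<1$ and adjoints $q_n\in H^1(0,T;H)$ satisfy
$$\partial_t\rho_n+\xi_n=f_n,\qquad\xi_n=\epsilon_n\log\frac{\rho_n}{1-\rho_n},\qquad\rho_n(0)=\rho_0,$$
$$-\partial_tq_n+\lambda_n=r_n,\qquad\lambda_n=\frac{\epsilon_nq_n}{\rho_n(1-\rho_n)},\qquad q_n(T)=0 .$$
Here $r_n$ is given by the formula for $r$, evaluated at $(\mu_n,\rho_n,p_n,q_n)$. Moreover:

* $\rho_n\to\bar\rho$, $f_n\to\bar f$ and $\partial_t\rho_n\rightharpoonup\bar\rho_t$ in $L^2(Q)$;
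* $q_n\to q$ weakly-star in $X$, and $\lambda_n\rightharpoonup\lambda$ in $Y'$;
* $\mu_n$ is bounded in $\mathcal W\cap L^\infty(Q)$, and $p_n$ is bounded in $\mathcal W\cap L^\infty(0,T;V)$.

Agmon's inequality $\|v\|_\infty^2\le C\|v\|_V\|v\|_W$ bounds $p_n$ in $L^4(0,T;L^\infty(\Omega))$. So $r_n$ is bounded in $L^{4/3}(0,T;H)$. Multiplying the equation for $q_n$ by $\operatorname{sign}q_n$ gives
$$-\partial_t|q_n|+|\lambda_n|\le|r_n|.\tag{26}$$

*Step 1: $\lambda$ is a measure.* By (26), $\lambda_n$ is bounded in $L^2(\Omega;L^1(0,T))$. It is therefore bounded in the dual of $Z=L^2(\Omega;C_0)$, where $C_0=\{\Psi\in C[0,T]:\Psi(0)=0\}$.

Since $Y$ is dense in $Z$, we have $\lambda_n\to\lambda$ weakly-star in $Z'$. By the standard description of $Z'$, $\lambda$ is a weakly-star measurable family of measures $\lambda_x$ on $(0,T]$, with total variation in $L^2(\Omega)$.

Test (5) with products $\chi(x)\Psi(t)$, with $\Psi$ in a countable dense subset of $C^1_c(0,T)$. This shows that $\lambda_x=d_tq+r[q]\,dt$ on $(0,T)$ for a.e. $x$. In particular, $\operatorname{Var}q(x,\cdot)\in L^2(\Omega)$.

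*Step 2: (W2).* For $v\in Y$ we have $\|v\|_Z^2\le2\|v\|\,\|v_t\|$. Hence $\rho_n-\bar\rho\to0$ in $Z$. For $\chi\in L^\infty(\Omega)$ and $\Psi\in C_0$, it follows that
$$\langle\lambda,\chi\Psi\bar\rho(1-\bar\rho)\rangle=\lim_n\big(\lambda_n,\chi\Psi\rho_n(1-\rho_n)\big)=\lim_n\epsilon_n(q_n,\chi\Psi)=0 .$$
Since $C_0$ is separable, $\bar\rho(1-\bar\rho)\lambda_x=0$ for a.e. $x$.

*Step 3: (W1) and (W3).* The function $\log\frac s{1-s}$ has a bounded primitive on $(0,1)$. Thus
$$\|\partial_t\rho_n\|^2=(f_n,\partial_t\rho_n)+O(\epsilon_n)\to\|\bar\rho_t\|^2,$$
and so $\xi_n\to\bar\xi$ strongly in $L^2(Q)$.

For each $\delta>0$, there is $C_\delta$ with $s(1-s)\big|\log\frac s{1-s}\big|\le\delta+C_\delta s(1-s)$ on $(0,1)$. Hence
$$|q_n\xi_n|\le\delta|\lambda_n|+C_\delta\epsilon_n|q_n|,$$
which shows that $q_n\xi_n\to0$ in $L^1(Q)$.

Along a subsequence, $|q_n|\rightharpoonup q^*$ in $L^2(Q)$ and $|r_n|\rightharpoonup r^*$ in $L^{4/3}(Q)$. Then $|q|\le q^*$ and $q^*|\bar\xi|=0$ a.e.

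By (26), the function $\int_t^T|r_n|\,ds-|q_n|$ is nonnegative and nonincreasing in $t$. Both properties pass to weak limits. So for a.e. $x$, and all $s<t$ outside a null set of times,
$$|q(x,s)|\le\int_s^Tr^*(x,\cdot),\qquad|q(x,s)|\le q^*(x,t)+\int_s^tr^*(x,\cdot).$$
The first inequality gives (W1).

If $t_0\in S_x$, then $q^*(x,\cdot)$ vanishes on a set of positive measure in every neighbourhood of $t_0$. The second inequality therefore gives $|q(x,s)|\le\int_s^{t_0}r^*(x,\cdot)$ for a.e. $s<t_0$. Left continuity yields (W3).

Thus $q$ is a weak multiplier. The last assertion of Theorem 2 follows from parts 2–4 of Theorem 1. ∎

## 7. Proof of Theorem 3

Take
$$T=2,\quad g(\rho)=\rho,\quad F=0,\quad u_{\max}=R=1,\quad\beta_1=\beta_3=1,\quad\beta_2=0,\quad\rho_Q=\mu_Q=0.$$
Define
$$\bar\rho(t)=1-\tfrac12\big((1-t)^+\big)^2,\qquad\bar\mu=(1+2\bar\rho)^{-1/2},\qquad\mathcal B[v]\equiv\bar\mu-\bar\rho_t,$$
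with $\rho_0=\frac12$ and $\mu_0=2^{-1/2}$. The operator $\mathcal B$ is constant, and its value is a Lipschitz function of $t$. So (A1)–(A4) hold.

The control $\bar u=0$ has state $(\bar\mu,\bar\rho)$, with $\bar\xi=0$. Note that $\bar\rho_t\ge0$ and $\bar\mu_t\le0$.

*The control $\bar u=0$ is the unique global minimizer.* Let $u\in\mathcal U_{\rm ad}$, $m=\mu-\bar\mu$ and $\eta=\rho-\bar\rho$. Then $f=m+\bar\rho_t\ge m$. Since $\xi\in\{0,f\}$ a.e., we have $\xi\ge-m^-$. Also $\eta_t=m-\xi$, so (16) becomes
$$(1+2\rho)m_t+(\rho_t+\bar\mu)m-\Delta m=u-2\bar\mu_t\eta+\bar\mu\xi\ \ge\ -C(\eta^-+m^-).$$
Testing with $-m^-$ gives
$$\frac d{dt}\int_\Omega\big(\tfrac12+\rho\big)|m^-|^2\le C\int_\Omega\big(|m^-|^2+|\eta^-|^2\big).$$
By (8), $\eta^-(x,t)\le\int_0^tm^-(x,s)\,ds$. Gronwall's lemma yields $m^-=\eta^-=0$. Hence $\rho\ge\bar\rho>0$, and
$$j(u)\ge j(0)+\tfrac12\|u\|^2.$$

*There is no strong multiplier.* Here $N_x=[1,2)$, and $\sigma=-1$ on this set. For $1<t<2$, the adjoint relations read
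$$-3p_t-\Delta p=q,\qquad r[q]=1+3^{-1/2}p_t .$$
A strong multiplier would satisfy $q\le0$ and $\lambda_x\le0$ on $[1,2)$. The first inequality gives
$$\int_\Omega p(t)=\frac13\int_t^2\!\!\int_\Omega q\le0 .$$
The second gives
$$0\ge\lambda_x([t,2))=-q(x,t)+(2-t)-3^{-1/2}p(x,t).$$
Integrating over $\Omega$, we obtain $\int_\Omega q(t)\ge(2-t)|\Omega|>0$. This contradicts $q\le0$.

By part 2 of Theorem 1, $\mathfrak M$ is nonempty. By part 3, it cannot be a singleton. ∎
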